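# Higher level Schur–Weyl duality for finite W-superalgebras and the exact range of Vust's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brundan and Kleshchev deduced their higher level Schur–Weyl duality from a theorem of Vust. We determine exactly which even nilpotent elements of $\mathfrak{gl}(M|N)$ satisfy Vust's theorem, and extend the double centralizer theorem to their finite W-superalgebras for all parameters. By a different method we prove it at the Brundan–Kleshchev parameter for all truncated super Yangians, where Vust's theorem is in general false.

## 1. Results

We work over $\mathbb C$. Let $V=V_0\oplus V_1$ be a superspace of dimension $M|N$, let $\mathfrak g=\mathfrak{gl}(V)$, and let $e\in\mathfrak g$ be even and nilpotent, with largest Jordan block of size $l$. Put
$$q_j|r_j=\dim(\ker e^j/\ker e^{j-1}),\qquad R=\mathbb C[t]/(t^l),\qquad T=V^{\otimes d}.$$
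The algebra $R\wr S_d=R^{\otimes d}\rtimes S_d$ acts on $T$ by signed permutations and by the operators $e_{(i)}$, which apply $e$ to the $i$th factor. This action commutes with the centralizer $\mathfrak g_e$.

Let $W$ be the finite W-superalgebra of $e$ and $H_d$ the degenerate affine Hecke algebra. For each $u\in\mathbb C^l$ there are commuting actions on $T$ of $W$ and of
$$H_d^u=H_d\big/\big(\textstyle\prod_j(x_1-u_j)\big);$$
see §2. Consider three statements.

- **(V)** $\operatorname{End}_{\mathfrak g_e}(T)$ is the image of $R\wr S_d$.
- **(D1)** $\operatorname{End}_{H_d^u}(T)$ is the image of $W$.
- **(D2)** $\operatorname{End}_W(T)$ is the image of $H_d^u$.

**Previous results.** For $e=0$ these are due to Sergeev and Berele–Regev (see [CW]). For $N=0$, (V) is Vust's theorem [KP, §6]. Brundan and Kleshchev deduced (D1) and (D2) from it for all $u$ [BK, Theorem 3.7]. Their Theorem A has $u_j=q_j+\text{const}$. Luo and Xiao [LX] treated types B, C and D, and Song and Wang [SW] gave a diagrammatic description in type A.

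For superalgebras and $e\ne0$, the only result I know is that of Cheng, Shu and Zeng [CSZ], who assert all three statements for principal $e$. We show that (V) is false for principal $e$ whenever $M,N\ge2$, contrary to [CSZ, Theorem 0.3]. Their argument uses an equality $\mathbb C[\overline{G.e}]=\mathbb C[G.e]$, whose proof treats the odd parts of these rings as finite-dimensional.

Call $e$ **admissible** if, after possibly exchanging $V_0$ and $V_1$,
$$e|_{V_1}=0,\quad\text{and either } N\le1 \text{ or } e|_{V_0}\text{ has a Jordan block of size }1.$$

**Theorem 1.** Statement (V) holds for all $d$ if and only if $e$ is admissible. If $e$ is not admissible, (V) fails for $d=2MN-\sum_jq_jr_j$.

**Theorem 2.**

1. (D1) holds for all $e$, $u$ and $d$.
2. If $e$ is admissible, (D2) holds for all $u$ and $d$.
3. If all Jordan blocks of $e$ have size $l$ and $u_1=\dots=u_l$, then (D2) holds for all $d$.
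4. For principal $e\in\mathfrak{gl}(2|2)$ and $d=6$, (D2) fails for some $u$.

Parts 1 and 2 contain the Brundan–Kleshchev double centralizer theorem. They also cover every even nilpotent of $\mathfrak{gl}(M|1)$, and the minimal nilpotent of $\mathfrak{gl}(M)\subset\mathfrak{gl}(M|N)$ for all $M\ge3$ and all $N$.

In part 3, $W$ is the level $l$ truncation of the Yangian of $\mathfrak{gl}(m|n)$, with $m,n,l$ arbitrary [BR, Pe]. If $m,n\ge1$ and $l\ge2$, Theorem 1 shows that the argument of [BK] cannot apply. Part 4 shows that the hypothesis on $u$ cannot be dropped.

I do not determine the set of $u$ satisfying (D2) for general non-admissible $e$. The Morita equivalence in [BK, Theorem A] does not extend to superalgebras. For Jordan type $(2,1|1)$, $u_j=q_j-r_j$ and $d=1$, the two images are $R$ and $\operatorname{End}_R(R\oplus\mathbb C^2)$, which have different numbers of simple modules.

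Throughout, $S_\lambda$ denotes a Schur functor, $S^\lambda$ a Specht module, and $\varepsilon_\lambda\in\mathbb CS_d$ its central idempotent.

## 2. The bimodule

Choose a Jordan basis, and let $V^{(j)}$ be spanned by the basis vectors in $\ker e^j\setminus\ker e^{j-1}$. Give $V^{(j)}$ degree $l-j$. This grades $\mathfrak g=\bigoplus\mathfrak g(i)$, with $e\in\mathfrak g(1)$. Put
$$\mathfrak p=\mathfrak g(\ge0),\quad\mathfrak m=\mathfrak g(<0),\quad\chi(y)=\operatorname{str}(ey),\quad\mathfrak m_\chi=\{y-\chi(y):y\in\mathfrak m\},$$
$$W=\{w\in U(\mathfrak p):[\mathfrak m,w]\subset U(\mathfrak g)\mathfrak m_\chi\}.$$
By the PBW theorem for $W$ [Pe], each $y\in\mathfrak g_e$ of degree $r$ is the top-degree part of an element of $W$. Indeed, take the corresponding generator of Kazhdan degree $r+1$, without constant term. A monomial of degree $r'$ with $s$ factors has Kazhdan degree $r'+s$, so the other terms have degree less than $r$.

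Let $\mathbb C_c$ be the character $c=\sum c_j\operatorname{str}_{V^{(j)}}$ of $\mathfrak p$. Put $I_c=\operatorname{Hom}_{U(\mathfrak p)}(U(\mathfrak g),\mathbb C_c)$. By the tensor identity and $U(\mathfrak g)=U(\mathfrak p)\oplus U(\mathfrak g)\mathfrak m_\chi$, evaluation at $1$ is an isomorphism of $W$-modules
$$\operatorname{ev}:\{v\in I_c\otimes T:\mathfrak m_\chi v=0\}\longrightarrow\mathbb C_c\otimes T.$$
The Arakawa–Suzuki action of $H_d$ on $I_c\otimes T$ commutes with $\mathfrak g$. In it, $S_d$ permutes factors and $x_1$ is the Casimir tensor $\Omega$ on $I_c\otimes V$. We transport this action through $\operatorname{ev}$.

For $v$ killed by $\mathfrak m_\chi$,
$$\operatorname{ev}((y\otimes1)v)=\begin{cases}c(y)\operatorname{ev}(v),&y\in\mathfrak p,\\(\chi(y)-y)\operatorname{ev}(v),&y\in\mathfrak m.\end{cases}$$
Substituting into $\Omega$, and using $x_{i+1}=s_ix_is_i+s_i$, gives
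$$x_i=e_{(i)}+(\text{an operator of degree }0).\tag{1}$$
For $d=1$, the degree $0$ operator acts on $V^{(j)}$ as $u_j=c_j-\sum_{i>j}(q_i-r_i)$. Every $u$ arises from a unique $c$.

The module $I_c\otimes V$ is filtered by the modules coinduced from $\mathbb C_c\otimes V^{(j)}$. On each of these the Casimir element is scalar, so $\Omega$ is scalar, necessarily $u_j$. Hence the action factors through $H_d^u$. Recall that $\operatorname{gr}H_d^u=R\wr S_d$ [BK, Lemma 3.5].

**Proof of Theorem 2(1), and of (V) ⇒ (D2).** Put $A=\operatorname{End}_R(V)=\mathfrak g_e$. The centralizer of $R\wr S_d$ is $(A^{\otimes d})^{S_d}$. The product of the operators by which $a_1,\dots,a_s\in\mathfrak g_e$ act is a nonzero multiple of the symmetrization of $a_1\otimes\dots\otimes a_s\otimes1^{\otimes(d-s)}$, plus terms occupying fewer than $s$ positions. By induction on $s$, this centralizer is the image of $U(\mathfrak g_e)$.

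As in [BK], taking top-degree parts gives
$$\operatorname{im}U(\mathfrak g_e)\subset\operatorname{gr}\operatorname{im}W\subset\operatorname{gr}\operatorname{End}_{H_d^u}(T)\subset\operatorname{End}_{R\wr S_d}(T),$$
$$\operatorname{im}(R\wr S_d)\subset\operatorname{gr}\operatorname{im}H_d^u\subset\operatorname{gr}\operatorname{End}_W(T)\subset\operatorname{End}_{\mathfrak g_e}(T).$$
The first chain always consists of equalities, and the second does if (V) holds. ∎

Thus Theorem 2(2) follows from Theorem 1.

## 3. Non-admissible elements

### 3.1. Failure of (V)

After possibly exchanging parities, a non-admissible $e$ satisfies one of:

- **(α)** $q_2>0$ and $r_2>0$;
- **(β)** $r_2=0$, $N\ge2$ and $q_1=q_2>0$.

Let $z$ be the projection onto $V_0$. It grades $\mathfrak g=\mathfrak g^-\oplus\mathfrak g^0\oplus\mathfrak g^+$, with $\mathfrak g^-=\operatorname{Hom}(V_0,V_1)$, and likewise $\mathfrak k=\mathfrak g_e$. Put
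$$m=\dim\mathfrak g^-/\mathfrak k^-=MN-\sum q_jr_j,\qquad\sigma=\sum(j-1)q_jr_j.$$
Define partitions
$$b=(q_1^{r_1},q_2^{r_2},\dots),\qquad a=\begin{cases}(r_1^{q_1},r_2^{q_2},\dots)&\text{in case (α)},\\((N-1)^{q_1},1^{q_2})&\text{in case (β)}.\end{cases}$$
Let $\bar a,\bar b$ be their complements in the rectangles $(N^M)$ and $(M^N)$ respectively. Both have size $m$. Put
$$\lambda=(N^M)+\bar a,\qquad\mu=(N^M)\cup\bar b',\qquad d=MN+m.$$

**The space $\varepsilon_\mu(R\wr S_d)\varepsilon_\lambda$ vanishes in degrees below $m$.** A monomial of such a degree commutes with a conjugate of $S_{d-m+1}$. The restrictions of $S^\lambda$ and $S^\mu$ to this subgroup have no common constituent, because $|\lambda\cap\mu|=d-m$.

It therefore suffices to find a nonzero $\mathfrak k$-map $S_\lambda V\to S_\mu V$ of degree less than $m$. Its degree is its weight under any diagonal $h$ with $[h,e]=e$, since two such elements differ by an element of $\mathfrak k$.

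Since $\lambda,\mu\supset(N^M)$, the simple modules $S_\lambda V$ and $S_\mu V$ are typical Kac modules [CW]. Up to parity they are induced from the $(\mathfrak g^0\oplus\mathfrak g^+)$-modules $(\det V_0)^N\otimes S_{\bar a}V_0$ and $(\det V_0)^N\otimes S_{\bar b}V_1$. Here $V_1$ is treated as an ordinary vector space. By simplicity, $(S_\mu V)^*$ is induced from $\mathfrak g^0\oplus\mathfrak g^-$. Hence
$$S_\lambda V\otimes(S_\mu V)^*\cong U(\mathfrak g)\otimes_{U(\mathfrak g^0)}E,\qquad E=S_{\bar a}V_0\otimes S_{\bar b}V_1^*.$$

Thus $\operatorname{Hom}_{\mathfrak k}(S_\lambda V,S_\mu V)$ is dual to $\mathbb C\otimes_{U(\mathfrak k)}U(\mathfrak g)\otimes_{U(\mathfrak g^0)}E$. Since $z\in\mathfrak k$ acts on $E$ by $m$, only the $\operatorname{ad}z$-weight $-m$ part of $\mathbb C\otimes_{U(\mathfrak k)}U(\mathfrak g)$ contributes. By PBW, this part is the right $\mathfrak g^0$-module induced from the $\mathfrak k^0$-line $\Lambda^m(\mathfrak g^-/\mathfrak k^-)$. Since $E^*=\det\mathfrak g^-\otimes S_aV_0\otimes S_bV_1^*$, we obtain an $h$-equivariant isomorphism
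$$\operatorname{Hom}_{\mathfrak k}(S_\lambda V,S_\mu V)\cong\big(\det\mathfrak k^-\otimes S_aV_0\otimes S_bV_1^*\big)^{\mathfrak k^0}.\tag{2}$$

Take the highest weight lines in $S_aV_0$ and $S_bV_1^*$ for the flags of kernels of powers of $e$. They are $\mathfrak k^0$-stable. Scaling an even Jordan block of size $p$ acts on their tensor product with exponent $\sum_{j\le p}r_j$. In case (β) this uses $p\ge2$. Scaling an odd block of size $p$ acts with exponent $-\sum_{j\le p}q_j$.

These exponents are opposite to those on $\det\mathfrak k^-$. The scalings form a maximal torus of the connected group with Lie algebra $\mathfrak k^0$. We have therefore found an invariant line in (2).

To compute its degree, choose $h$ to have weight $1-j$ on $\ker e^j/\ker e^{j-1}$ in both $V_0$ and $V_1^*$. An even block of size $p$ and an odd block of size $s$, with $n=\min(p,s)$, contribute the weights $p+s-2,\dots,p+s-1-n$ to $\mathfrak k^-$. Their sum is $(ps-n)+\binom n2$. So $\det\mathfrak k^-$ has weight $m+\sigma$.

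In case (α), each highest weight line has weight $-\sigma$, so the degree is $m-\sigma<m$. In case (β), $\sigma=0$ and the degree is $m-q_2<m$. This proves the negative half of Theorem 1. ∎

### 3.2. Proof of Theorem 2(4)

For principal $e\in\mathfrak{gl}(2|2)$ we have $\lambda=(3,3)$ and $\mu=(2,2,2)$. By (2), $L=\varepsilon_\mu\operatorname{End}_{\mathfrak g_e}(T)\varepsilon_\lambda$ is a simple $S_6$-bimodule concentrated in degree $1$.

Among all the subgroups $S_j\times S_{6-j}$, the only common constituent of $S^\lambda$ and $S^\mu$ is $S^{(2,1)}\boxtimes S^{(2,1)}$. It occurs once in each. Hence $\varepsilon_\mu H_6^u\varepsilon_\lambda$ is a simple bimodule generated by $\zeta=\varepsilon_\mu x_1x_2x_3\varepsilon_\lambda$. Taking top-degree parts identifies this bimodule for all $u$.

Take $u=(0,v)$. On $T$, the top-degree part of $\zeta$ lies in $L$. By Schur's lemma its degree $1$ part is $f(v)\phi$, for a fixed nonzero $\phi\in L$ and a polynomial $f$. Moreover, $\zeta$ acts as zero whenever $f(v)=0$.

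Let $\pi$ project onto $V^{(2)}$. The dependence of $x_i$ on $v$ is $v\pi_{(i)}$, and $[e,\pi]=e$. So the coefficient of $v^2$ in $f(v)\phi$ is $[e,\zeta_0]$, where $\zeta_0=\varepsilon_\mu\pi_{(1)}\pi_{(2)}\pi_{(3)}\varepsilon_\lambda$.

Now $\zeta_0\ne0$, because $S_{(2,1)}V^{(1)}\otimes S_{(2,1)}V^{(2)}\ne0$. It commutes with $\mathfrak g(0)$. If it also commuted with $e$, it would commute with $\mathfrak g(0)+[\mathfrak g(0),e]=\mathfrak p$, and would be a degree $0$ element of $L$. Therefore $f$ is nonconstant.

The space $\varepsilon_\mu\operatorname{End}_W(T)\varepsilon_\lambda$ is nonzero for generic $v$, hence for every $v$ by semicontinuity. At a root of $f$, $\varepsilon_\mu H_6^u\varepsilon_\lambda$ acts as zero, so (D2) fails. ∎

## 4. Admissible elements

Assume $e\ne0$, $e|_{V_1}=0$, and either $N\le1$ or $\delta:=q_1-q_2\ge1$.

### 4.1. Reduction to a lifting statement

Take even spaces $X,Y$ of dimension $d+M$. Consider supercommutative polynomials in maps $b:X\to V$ and $c:Y\to V^*$. By taking multilinear components, (V) follows if their $\mathfrak g_e$-invariants are generated by the entries of the bilinear forms $\langle c,e^ib\rangle$.

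Write $b=(b_0,b_1)$ and $c=(c_0,c_1)$, so that $\langle c,b\rangle=\langle c_0,b_0\rangle+w$, where $w$ is the contribution of $V_1$. By skew Howe duality, the $\mathfrak{gl}(V_1)$-invariants in the odd variables form the quotient of
$$\mathbb C[w]=\bigoplus_\kappa S_\kappa X\otimes S_\kappa Y$$
by the summands with $\kappa_1>N$. An invariant is thus a sum of polynomial maps $f_\kappa(b_0,c_0)\in S_\kappa X\otimes S_\kappa Y$ with $\kappa_1\le N$. Each is invariant under $GL(V_0)_e$.

Put $X'=b_0^{-1}(eV_0)$ and $Y'=c_0^{-1}(e^*V_0^*)$. An element $\theta\in\operatorname{Hom}(V_0/eV_0,V_1)\subset\mathfrak g_e$ acts as differentiation in $b_1$ along $\theta b_0$, plus an operator raising the degree in the odd variables. The maps $\theta b_0$ are exactly those vanishing on $X'$. The same argument applies to $c$. So for the smallest $|\kappa|$ that occurs,
$$f_\kappa(b_0,c_0)\in S_\kappa X'\otimes S_\kappa Y'.\tag{3}$$

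The next proposition lets us remove these lowest terms by subtracting polynomials in the $\langle c,e^ib\rangle$. Since $|\kappa|$ is bounded, iteration proves (V). We now drop the subscripts on $b_0,c_0$.

**Proposition 3.** Let $f$ be a $GL(V_0)_e$-invariant polynomial map satisfying (3). Suppose $\delta\ge1$ or $\kappa_1\le1$. Then there is a polynomial $F$ such that, for an arbitrary bilinear form $w$,
$$F(\langle c,b\rangle+w,\langle c,eb\rangle,\langle c,e^2b\rangle,\dots)=f(b,c)(w)+O(w^{|\kappa|+1}).$$

The proof occupies the rest of this section. It combines the factorization $e=AB$ of [KP] with orders of vanishing along determinantal varieties, as in [DEP].

### 4.2. A dimension estimate

Let $U=eV_0$ and $p=\dim U$. Let $\mathcal O$ and $\mathcal O'$ be the conjugacy classes of $e|_{V_0}$ and $e|_U$. Let $\gamma$ be the codimension of $\overline{\mathcal O'}$ in $\operatorname{End}U$.

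The variety $\overline{\mathcal O'}$ is Cohen–Macaulay [KP]. We use generic perfection: if its preimage under a morphism from a smooth variety has codimension at least $\gamma$, then that preimage is Cohen–Macaulay, and a free resolution of length $\gamma$ pulls back to a resolution.

For $0\le k\le M$ put
$$Z_k=\{U\xrightarrow{A}\mathbb C^{M-k}\xrightarrow{B}U:BA\in\overline{\mathcal O'}\}.$$
Stratify it by $i=\dim\ker A$, $j=\dim\operatorname{coker}B$, and the class of $BA$. Let that class have codimension $g$ in $\overline{\mathcal O'}$ and corank $q_2+t$.

The number $g$ is even, and $g\ge t^2$. Indeed, if $q'$ and $q''$ are the column lengths of $\mathcal O'$ and of this class, then $q''$ dominates $q'$, so
$$g=\sum(q_s''-q_s')^2+2\sum q_s'(q_s''-q_s')\ge t^2.$$

For fixed $BA$, choose successively $\ker A$, $\operatorname{im}B$, $A$ and $B$. A nonempty fibre of the stratum has dimension
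$$i(q_2+t-i)+j(q_2+t-j)+(M-k)(p-i)+(M-k-p+i)(p-j).$$
So the stratum has codimension $\gamma+\epsilon-k^2$ among all pairs $(A,B)$, where, with $s=i+j$,
$$\begin{aligned}\epsilon&=k^2+g+i^2+ij+j^2+s(\delta-k-t)\\&\ge(k-s/2)^2+(t-s/2)^2+s^2/4+s\delta.\end{aligned}$$

Write $Z=Z_0$, identifying $\mathbb C^M=V_0$. Let $Z^\circ\subset Z$ be the stratum $s=g=0$. These formulas give:

- **(a)** $\epsilon\ge1$ except on $Z^\circ$, where $\epsilon=0$.
- **(b)** $\epsilon\ge2$ if $k\ge2$.
- **(c)** If $k=0$ and $\epsilon=1$, then $\delta=g=0$ and $s=1$.

So $Z$ is Cohen–Macaulay and $Z^\circ$ is dense. The map $(A,B)\mapsto BA$ is a submersion wherever $A$ is injective or $B$ is surjective. Hence $Z$ is smooth in codimension one, and is normal. Finally, $(A,B)\mapsto AB$ is a principal $GL(U)$-bundle $Z^\circ\to\mathcal O$.

### 4.3. Extension to $Z$

Put $\tilde X=X\oplus U$ and $\tilde Y=Y\oplus U^*$, and let
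$$\tilde b=(b,A):\tilde X\to V_0,\qquad\tilde c=(c,B^*):\tilde Y\to V_0^*.$$
Extend $f$ to a $GL(V_0)$-invariant function of $(x,b,c)$ with $x\in\mathcal O$, and substitute $x=AB$. Over $Z^\circ$, projection identifies $\ker\tilde b$ with $X'$ and $\ker\tilde c$ with $Y'$. Thus $f$ lifts to
$$\tilde f(A,B,b,c)\in S_\kappa\ker\tilde b\otimes S_\kappa\ker\tilde c\subset S_\kappa\tilde X\otimes S_\kappa\tilde Y.$$
This map is regular, as one sees using local left inverses of $A$ and $B^*$. It is $GL(V_0)$-invariant and $GL(U)$-equivariant.

**Claim: $\tilde f$ extends over $Z$.** For $\delta\ge1$ this follows from (c) and normality.

Otherwise $\kappa_1\le1$. The coefficients of $\tilde f$ in $(b,c)$ are then sections over $\mathcal O$ of bundles $\mathcal E=\Lambda^i\mathcal U\otimes\Lambda^j\mathcal U^*$, where $\mathcal U=V_0/\ker x$. Consider the resolution
$$\tilde{\mathcal O}=\{(x,F_\bullet):xF_s\subset F_{s-1},\ \dim F_s/F_{s-1}=q_s\},$$
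on which $\mathcal U$ extends as $V_0/F_1$. The open set $\mathcal O$ is where all the maps $x_s:F_{s+1}/F_s\to F_s/F_{s-1}$ are injective. The divisors in its complement are therefore $D_s=\{\det x_s=0\}$ for $q_s=q_{s+1}>0$.

Through a general point of $D_s$ passes a projective line in $D_s$. It is obtained by moving $F_s$ between $F_{s-1}+xF_{s+1}$ and $F_{s+1}\cap x^{-1}F_{s-1}$. On this line $D_s$ has degree $-2$, the divisors $D_{s\pm1}$ have degree $1$ when they exist, and the others have degree $0$. The bundle $\mathcal U$ is trivial on the line if $s>1$. For $s=1$ it is a line bundle of degree $1$ plus a trivial bundle.

Let $\sum n_sD_s$ be the polar divisor of a section of $\mathcal E$, with $n_s=0$ when there is no $D_s$. If $n_s>0$, the twist of $\mathcal E$ by this divisor has a nonzero section on a general such line. Hence
$$2n_s-n_{s-1}-n_{s+1}\le\begin{cases}1,&s=1,\\0,&s>1.\end{cases}$$
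This fails at the last index where a positive maximum of $n_s$ is attained. So the section is regular on $\tilde{\mathcal O}$.

The frame bundle of $\mathcal U$ on $\tilde{\mathcal O}$ maps onto the part of $Z$ where $B$ is surjective: pull back along $B$ a flag adapted to $BA$. A rational function on a normal variety is regular if its pullback under such a surjection is regular. So $\tilde f$ is regular where $B$ is surjective. By transposition it is regular where $A$ is injective. By (c), the remaining locus has codimension at least two. This proves the claim.

### 4.4. A partial compactification

Let $\mathcal Q=\tilde X/\mathcal R$ and $\mathcal Q'=\tilde Y/\mathcal R'$ be the universal rank $M$ quotients on two Grassmannians. Over their product, let $\mathcal M$ be the total space of the bundle of bilinear forms on $\mathcal Q\times\mathcal Q'$. Let $\mathcal M_k$ be its corank $k$ locus, and $D$ its determinant divisor. Restriction to $U\times U^*$ defines a map $\mathcal M\to\operatorname{End}U$. Let $\hat Z$ be the scheme-theoretic preimage of $\overline{\mathcal O'}$.

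The locus $\mathcal M_k$ has codimension $k^2$. It is a bundle over the variety $\mathcal D_{M-k}$ of rank $M-k$ forms on $\tilde X\times\tilde Y$. The pairs of surjections $(\tilde b,\tilde c)$ onto $\mathbb C^{M-k}$ and its dual also form a bundle over $\mathcal D_{M-k}$. So the strata of $\hat Z\cap\mathcal M_k$ have codimension $\gamma+\epsilon$ in $\mathcal M$.

By (a) and (b), $\hat Z$ is Cohen–Macaulay of codimension $\gamma$, and $D$ cuts out a Cartier divisor on it. Moreover, the locus $k\ge2$ has codimension at least two in $\hat Z$.

By §4.3, $\tilde f$ is a section of $\mathcal F=S_\kappa\mathcal R\otimes S_\kappa\mathcal R'$ on $\hat Z\setminus D$.

**It extends to a section of $\mathcal F(-\kappa_1D)$ on $\hat Z$.** On the locus $k\le1$ it is a section of $\mathcal F(-nD)$ for some $n\in\mathbb Z$. A fibre of $\mathcal M_1\to\mathcal D_{M-1}$ is a product of two projective spaces, parametrizing hyperplanes $\mathcal R,\mathcal R'$ in the radicals $K,K'$ of the form. On it,
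$$\mathcal F(-nD)=\big((K/\mathcal R)^n\otimes S_\kappa\mathcal R\big)\boxtimes\big((K'/\mathcal R')^n\otimes S_\kappa\mathcal R'\big).$$
By Borel–Weil this has no nonzero sections if $n<\kappa_1$.

The scheme $\hat Z\cap\mathcal M_1$ is the full preimage of a subscheme of $\mathcal D_{M-1}$ under this locally trivial bundle. So if $n<\kappa_1$, our section vanishes on it, and we may increase $n$. We reach $n=\kappa_1$. The section then extends across $k\ge2$ because $\hat Z$ is Cohen–Macaulay.

The Cauchy formula and Borel–Weil–Bott show that $\mathcal F(-\kappa_1D)$ has no higher cohomology on $\mathcal M$, and that
$$H^0(\mathcal M,\mathcal F(-\kappa_1D))=H^0(\mathcal M\setminus D,\mathcal F)\cong\bigoplus_{\nu_1\ge\dots\ge\nu_M\ge\kappa_1}S_{(\nu,\kappa)}\tilde X\otimes S_{(\nu,\kappa)}\tilde Y.\tag{4}$$
Tensor the pulled-back resolution of $\overline{\mathcal O'}$ with $\mathcal F(-\kappa_1D)$. All its terms are acyclic, so $\tilde f$ lifts to an element of (4).

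### 4.5. Taylor coefficients

Let $J\subset\operatorname{Sym}(\tilde X\otimes\tilde Y)$ be the sum of the Cauchy components listed in (4). We claim that for $P\in J$ and a form $\beta$ of rank $M$,
$$P(\beta+\tilde w)=\sigma_P(\beta)(\tilde w)+O(\tilde w^{|\kappa|+1}),\qquad\sigma_P(\beta)\in\mathcal F_\beta,$$
and that $P\mapsto\sigma_P$ is an isomorphism from $J$ onto (4).

By equivariance, continuity and multiplicity one, it suffices to check the expansion and its nonvanishing for highest weight vectors at a general $\beta$. These vectors are products of leading principal minors, whose sizes are the column lengths of $(\nu,\kappa)$. Minors of size at most $M$ are nonzero at $\beta$. By the Schur complement formula, the minor of size $M+j$ has leading term a nonzero multiple of the $j$th principal minor of $\tilde w|_{\mathcal R\times\mathcal R'}$. The product is a nonzero highest weight vector of $\mathcal F_\beta$, which proves the claim.

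Choose $P\in J$ with $\sigma_P=\tilde f$ on $\hat Z\setminus D$. By reductivity we may take $P$ to be $GL(U)$-invariant. By the first fundamental theorem for $GL(U)$, it is a polynomial in the entries of the block $\beta_{XY}$ and of the products $\beta_{UY}\beta_{UU}^i\beta_{XU}$, and in the traces $\operatorname{tr}\beta_{UU}^i$.

Evaluate at $\langle\tilde c,\tilde b\rangle+w$, where $A$ is the inclusion, $B=e$, and $w$ is extended by zero from $X\times Y$. The generators become $\langle c,b\rangle+w$, the forms $\langle c,e^{i+1}b\rangle$, and constants. The leading Taylor term is $f(b,c)(w)$. This proves Proposition 3, Theorem 1 and Theorem 2(2). ∎

## 5. Truncated super Yangians

We prove Theorem 2(3). The proof reduces it to the classical Vust theorem for a different symmetric group, using the annular trace method of Queffelec–Rose [QR] and Gorsky–Wedrich [GW].

Let $V=\mathbb C^{m|n}\otimes R$, shift $u$ to $0$, and write $H=H_d^0$. By (1) and a dimension count,
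$$T\cong H\otimes_{\mathbb CS_d}(\mathbb C^{m|n})^{\otimes d}.$$
Call a partition a *hook* if $\lambda_{m+1}\le n$. Let $\varepsilon$ be the sum of the $\varepsilon_\lambda$ over hooks. Then $T$ and $H\varepsilon$ have the same indecomposable summands, and hence the same double centralizer.

Since $H$ is symmetric [BK, Appendix], the map $H\to\operatorname{End}_{\varepsilon H\varepsilon}(H\varepsilon)$ is dual to multiplication
$$H\varepsilon\otimes_{\varepsilon H\varepsilon}\varepsilon H\longrightarrow H.\tag{5}$$
By (D1), we must show that (5) is injective.

Let $\mathcal P$ be the sum over $d$ of the categories of projective $H_d^0$-modules. Let $\mathcal I$ be the subcategory generated under sums and summands by the modules $H\varepsilon$. Define
$$\mathcal T(P,P')=\int^{X\in\mathcal I}\operatorname{Hom}(X,P')\otimes\operatorname{Hom}(P,X).$$
This is the space of formal factorizations through $\mathcal I$, modulo moving morphisms of $\mathcal I$ across the tensor sign. We must prove that composition $\mathcal T(P,P')\to\operatorname{Hom}(P,P')$ is injective.

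We use the following standard facts [BK2, BK3]. The category $\mathcal P$ has biadjoint functors $E_i,F_i$ for $i\in\mathbb Z$. Specht multiplicities identify its complexified Grothendieck group with the submodule of $\mathrm{Fock}^{\otimes l}$ generated by $\varnothing^{\otimes l}$. Its blocks correspond to weight spaces, and are given by cyclotomic KLR algebras of weight $l\Lambda_0$. When gradings appear, we sum Hom spaces over all degrees and forget shifts in Grothendieck groups.

### Step 1. The subcategory $\mathcal I$

**A projective lies in $\mathcal I$ exactly when its class is supported on tuples of hooks.**

Restrict residues to a sufficiently large finite interval. The category $\mathcal I$ is generated by modules obtained by inducing successively with $m$ trivial and $n$ sign representations, projecting to a block after each step. By Pieri's rule these operations add horizontal and vertical strips. So their classes are the coefficients of $(g\varnothing)^{\otimes l}$. Here $g$ is a product of operators $\prod_i\exp(t_if_i)$ with independent parameters, of which $m$ apply the residues in increasing order and $n$ in decreasing order.

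The points $g\varnothing$ are dense in a Schubert variety $\mathcal S$ of the Grassmannian. The Plücker coordinates not vanishing on $\mathcal S$ are those indexed by hooks, and the others generate its homogeneous ideal, by Hodge's standard monomial theorem. Therefore the span of the $v^{\otimes l}$ with $v\in\mathcal S$ is exactly the subspace of $K_0(\mathcal P)$ supported on tuples of hooks. Specht multiplicities are nonnegative, and classes of indecomposables are linearly independent. The assertion follows.

### Step 2. Reduction to one block

**We may assume $m=n$.** By parity symmetry suppose $s=m-n>0$. Take $\rho=(s^K)$ with $K\gg d,m$. Then $\mu$ is an $(m|n)$-hook exactly when $\rho+\mu$ is an $(m|m)$-hook.

The projective $P_\rho$ of extremal class $\rho^{\otimes l}$ has endomorphism ring $\mathbb C$. For the residues $|i-s|\le d$, it is killed by every $E_i$ and has weight $l\Lambda_s$. By Rouquier's theorem on minimal categorifications [Ro], such an object generates a full copy of the corresponding cyclotomic KLR category. Thus
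$$F_{i_d}\cdots F_{i_1}\mathbb C\longmapsto F_{i_d+s}\cdots F_{i_1+s}P_\rho$$
defines a fully faithful functor. The source and target weights are Weyl conjugate, so it is an equivalence onto a sum of blocks. On classes it adds $\rho$ to each component. By Step 1 it matches the two categories $\mathcal I$.

So assume $m=n=k$. A partition is now a hook exactly when it has at most $k$ boxes of content $0$. Hence $E_i$ and $F_i$ preserve $\mathcal I$ for $i\ne0$. For a word $\Theta$ in these functors, with adjoint $\Theta^*$, the unit and counit give an isomorphism compatible with composition:
$$\mathcal T(\Theta P,P')\cong\mathcal T(P,\Theta^*P').\tag{6}$$

The generators with $i\ne0$ generate $\mathfrak l=\mathfrak{sl}(X)\oplus\mathfrak{sl}(Y)$, and the abelian negative nilradical is $X\otimes Y$. The part of $K_0(\mathcal P)$ with $a$ boxes of content $0$ is therefore a quotient of
$$\operatorname{Sym}^a(X\otimes Y)=\bigoplus_{\lambda\vdash a}S_\lambda X\otimes S_\lambda Y.$$
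In the big cell, $\mathcal S$ consists of the matrices of rank at most $k$. Consequently
$$K_0(\mathcal I)\text{ is the image of the summands with at most }k\text{ rows}.\tag{7}$$

Each summand is generated under $\mathfrak l$ by its weight space $(1^a,1^a)$. Let $\mathcal C$ be the corresponding block, whose content is that of the $a\times a$ square. Every indecomposable with $a$ boxes of content $0$ is then a summand of some $\Theta P$ with $P\in\mathcal C$. By (6), it suffices to treat $P,P'\in\mathcal C$. The case $a=0$ is trivial.

### Step 3. Soergel bimodules

Let $\mathrm{SBim}_a$ be the category of Soergel bimodules over $\mathbb C[y_1,\dots,y_a]$. Let $B_\mu$ be the indecomposable bimodule of the longest element of a Young subgroup $S_\mu$.

**Lemma 4.** There is a full, essentially surjective functor $\Pi:\mathrm{SBim}_a\to\mathcal C$ whose kernel is a two-sided tensor ideal. The subcategory $\mathcal I\cap\mathcal C$ is the thick tensor ideal generated by the $\Pi B_\mu$ with $\mu$ having at most $k$ parts. Moreover, $\Pi(y_a^l)=0$ and $\dim\operatorname{End}(\Pi\mathbf1)=l^a$.

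*Proof.* Orient the quiver $A_\infty$ away from $0$. By [VV, Ro], semisimple complexes on its stacks of representations form the category of projective KLR modules. The functor $F_i$ is Lusztig induction adding a simple subrepresentation at $i$. The cyclotomic quotient gives a full, essentially surjective functor $\Pi$ to $\mathcal P$, commuting with the $F_i$.

Let $\mathscr U$ be the open substack on which all arrows are surjective. If the dimension at $0$ is $a$, it is the stack of pairs of partial flags in $\mathbb C^a$ modulo $GL_a$. A simple perverse sheaf supported outside $\mathscr U$ is a summand of some $F_{i_d}\cdots F_{i_1}\mathbb C$ with $i_1\ne0$ [Lu, Lemma 6.4]. So $\Pi$ kills it.

All these complexes are sums of parity sheaves, so restriction to $\mathscr U$ is full [JMW, §2]. Its kernel consists of maps factoring through semisimple complexes supported outside $\mathscr U$. To see this, suppose $L\to L'$ vanishes off a closed union of orbits, with inclusion $\iota$. It comes from a map $\iota^*L\to\iota^!L'$. On an orbit $O$ open in that union, this map factors through a sum of shifted constant sheaves. By parity both factors lift through the corresponding sum of shifts of $IC(O)$. Subtract their composite and repeat.

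Thus $\Pi$ factors through restriction to $\mathscr U$. For $i\ne0$, the functor $F_i$ on $\mathscr U$ is the usual correspondence changing one step of a flag. Both projections are projective bundles, so the reverse correspondence gives a right adjoint $E_i'$. The canonical map $\Pi E_i'L\to E_i\Pi L$ is a split epimorphism, because
$$\operatorname{Hom}(L',E_i'L)=\operatorname{Hom}(F_iL',L)\longrightarrow\operatorname{Hom}(\Pi L',E_i\Pi L)$$
is onto for every $L'$.

Total stalk dimensions identify the Grothendieck group on $\mathscr U$ with functions on relative positions of flags. This is $\operatorname{Sym}(X\otimes Y)=\mathbb C[z_{ij}]$ in its divided power basis. Here $E_i',F_i$ act as the generators of $\mathfrak l$ [BLM]. The functor $F_0$, which chooses a line in the intersection of the first steps, multiplies by $z_{11}$. Since $\Pi$ commutes with all $F_i$, it induces the $\mathfrak l$-equivariant quotient map of Step 2. So the source and target of our split epimorphism have equal classes, and it is an isomorphism.

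For the square dimension vector, $\mathscr U=B\backslash GL_a/B$. Its semisimple complexes form $\mathrm{SBim}_a$, by Soergel's theorem. The functors $F_iE_i'$ and $F_{-i}E_{-i}'$ are left and right tensoring with the bimodule of $s_i$. Hence the kernel of $\Pi$ is a two-sided tensor ideal.

By (7), $K_0(\mathcal I\cap\mathcal C)$ is the image of the ideal $\mathfrak a\subset\mathbb CS_a$ belonging to partitions with at most $k$ rows. This ideal is generated by the elements $[B_\mu]=\sum_{w\in S_\mu}w$ with $\mu$ having at most $k$ parts. This gives the description of $\mathcal I\cap\mathcal C$.

The unit object is the restriction of the complex of the residue word
$$(0)(1,-1,0)(2,1,-2,-1,0)\cdots.$$
Its first KLR dot is the Chern class of the last quotient line of the common flag, namely $\pm y_a$. The cyclotomic relation gives $\Pi(y_a^l)=0$. Its class $z_{11}\cdots z_{aa}\varnothing^{\otimes l}$ is a sum of $l^a$ distinct multipartitions. Brauer reciprocity gives $\dim\operatorname{End}(\Pi\mathbf1)=l^a$. ∎

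### Step 4. The trace

The horizontal trace of $\mathrm{SBim}_a$ has objects $\operatorname{Tr}Q$. A morphism $\operatorname{Tr}Q\to\operatorname{Tr}Q'$ is represented by a map $YQ\to Q'Y$, modulo sliding morphisms between the auxiliary objects $Y$.

We use the following theorem ([GW], [GHW, §8], [EL]). The idempotent completion of this trace is the category of projective modules over
$$\mathsf A=\operatorname{End}(\operatorname{Tr}\mathbf1)=\mathbb C[y_1,\dots,y_a]\rtimes S_a.$$
Moreover, $\operatorname{Tr}B_\mu$ is a nonzero sum of copies of the projective given by the antisymmetrizer of $S_\mu$.

Let $\eta\in\mathbb CS_a$ be the central idempotent of partitions with at most $k$ columns. Modulo commutators, $\mathfrak a$ is spanned by the $[B_\mu]$ with at most $k$ parts, by triangularity of the Kostka matrix. Hence for such $\mu$,
$$\operatorname{Tr}(QB_\mu Q')\text{ is a summand of a sum of copies of }\mathsf A\eta.\tag{8}$$

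Omit $\Pi$ from the notation, and put
$$\Phi(Q)=\mathcal T(\mathbf1,Q),\qquad\Psi(Q)=\operatorname{Hom}_{\mathcal C}(\mathbf1,Q).$$
Soergel bimodules are pivotal, so $\Psi$ descends to the trace. A map $YQ\to Q'Y$ sends $\mathbf1\to Q$ to
$$\mathbf1\to YY^*\to YQY^*\to Q'YY^*\to Q'.$$
The same formula works for $\Phi$. It sends a factorization through $X\in\mathcal I$ to one through $YXY^*\in\mathcal I$. Sliding a morphism around the $Y$-loop moves it twice across the tensor sign of $\mathcal T$. Both times it is a morphism between objects of $\mathcal I$, so the move is allowed. Thus $\Phi\to\Psi$ is a natural transformation of functors on the trace.

In particular, $\Phi(\mathbf1)$ and $\Psi(\mathbf1)$ are $\mathsf A$-modules. Both are killed by $y_a^l$, hence by its conjugates. So they are modules over $G=R\wr S_a$.

By fullness, $\Psi(\mathbf1)$ is generated over $\mathbb C[y]$ by its one-dimensional degree $0$ part. It has dimension $l^a$. It is therefore induced from a character of $S_a$, and is projective over $G$.

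By Lemma 4 and (8), $\Phi(\mathbf1)$ is generated by $\eta\Phi(\mathbf1)$. Also $\Phi(B_\mu)=\Psi(B_\mu)$ whenever $\mu$ has at most $k$ parts, since $B_\mu\in\mathcal I$. Hence $\eta\Phi(\mathbf1)\cong\eta\Psi(\mathbf1)$, and we obtain
$$G\eta\otimes_{\eta G\eta}\eta\Psi(\mathbf1)\twoheadrightarrow\Phi(\mathbf1)\longrightarrow\Psi(\mathbf1).\tag{9}$$

Now apply (V) to the purely odd space $\mathbb C^{0|k}\otimes R$ in degree $a$. This is the classical Vust theorem, twisted by the sign character. Since $G$ is symmetric, the argument giving (5) shows that $G\eta\otimes_{\eta G\eta}\eta G\to G$ is injective. As $\Psi(\mathbf1)$ is projective, the composite (9) is injective. Therefore $\Phi(\mathbf1)\to\Psi(\mathbf1)$ is injective.

Every $\operatorname{Tr}Q$ is a summand of a sum of copies of $\operatorname{Tr}\mathbf1$. So $\Phi(Q)\to\Psi(Q)$ is injective for all $Q$. Finally, $\mathcal T(P,P')\cong\Phi(P^*P')$ by adjunction, as in (6). This proves Theorem 2(3). ∎

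## References

- [BK] J. Brundan, A. Kleshchev, *Schur–Weyl duality for higher levels*, arXiv:math/0605217.
- [BK2] J. Brundan, A. Kleshchev, *The degenerate analogue of Ariki's categorification theorem*, Math. Z. 266 (2010).
- [BK3] J. Brundan, A. Kleshchev, *Blocks of cyclotomic Hecke algebras and Khovanov–Lauda algebras*, Invent. Math. 178 (2009).
- [BLM] A. Beilinson, G. Lusztig, R. MacPherson, *A geometric setting for the quantum deformation of $GL_n$*, Duke Math. J. 61 (1990).
- [BR] C. Briot, E. Ragoucy, *W-superalgebras as truncations of super-Yangians*, arXiv:math/0209339.
- [CSZ] C. Cheng, B. Shu, Y. Zeng, *Super Vust theorem and Schur–Sergeev duality for principal finite W-superalgebras*, arXiv:2005.11103.
- [CW] S.-J. Cheng, W. Wang, *Dualities and Representations of Lie Superalgebras*, AMS, 2012.
- [DEP] C. De Concini, D. Eisenbud, C. Procesi, *Young diagrams and determinantal varieties*, Invent. Math. 56 (1980).
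- [EL] B. Elias, A. Lauda, *Trace decategorification of the Hecke category*, J. Algebra 449 (2016).
- [GHW] E. Gorsky, M. Hogancamp, P. Wedrich, *Derived traces of Soergel categories*, arXiv:2002.06110.
- [GW] E. Gorsky, P. Wedrich, *Evaluations of annular Khovanov–Rozansky homology*, arXiv:1904.04481.
- [JMW] D. Juteau, C. Mautner, G. Williamson, *Parity sheaves*, J. Amer. Math. Soc. 27 (2014).
- [KP] H. Kraft, C. Procesi, *Closures of conjugacy classes of matrices are normal*, Invent. Math. 53 (1979).
- [Lu] G. Lusztig, *Quivers, perverse sheaves, and quantized enveloping algebras*, J. Amer. Math. Soc. 4 (1991).
- [LX] L. Luo, H. Xiao, *Vust's theorem and higher level Schur–Weyl duality for types B, C and D*, arXiv:1601.02119.
- [Pe] Y.-N. Peng, *Finite W-superalgebras via super Yangians*, arXiv:2001.08718.
- [QR] H. Queffelec, D. Rose, *Sutured annular Khovanov–Rozansky homology*, Trans. Amer. Math. Soc. 370 (2018).
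- [Ro] R. Rouquier, *Quiver Hecke algebras and 2-Lie algebras*, Algebra Colloq. 19 (2012).
- [SW] L. Song, W. Wang, *Affine and cyclotomic webs*, arXiv:2406.13172.
- [VV] M. Varagnolo, E. Vasserot, *Canonical bases and KLR-algebras*, J. Reine Angew. Math. 659 (2011).
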